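\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{Soliton shielding from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give an elementary proof of the soliton shielding found by Bertola, Grava and Orsatti for the focusing nonlinear Schr\"odinger (FNLS) equation. It rests on one inequality: two multisoliton solutions differ by at most $1/\pi$ times a weighted $L^1$ distance between the Cauchy transforms of their spectral data, whatever the number of solitons. The inequality follows from the theorems of Liouville and Cauchy and the maximum principle, and no integral operator has to be inverted. With the mean value property it shows that a gas with analytic density on a disk converges to one soliton. It also gives the $n$-soliton limit for lemniscates, the reduction of an ellipse to its focal segment, and shielding for random spectra, with errors of order $N^{-1/2}$ for uniform statistics and $N^{-1}$ for Ginibre statistics.
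\end{abstract}

\maketitle

\head{Introduction.}
An integrable wave equation has exact solutions made of any number $N$ of solitons, and their limits as $N\to\infty$ serve as models of a soliton gas \cite{Zakharov,GGJM}. For the FNLS equation
\begin{equation}\label{FNLS}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,
\end{equation}
Bertola, Grava and Orsatti \cite{BGO} discovered that a gas whose spectrum fills a planar domain can coincide with a solution containing finitely many solitons. They named this effect {\it soliton shielding}.

Their argument takes the limit in the jump matrix of a Riemann--Hilbert problem (RHP) and evaluates it with the Schwarz function of the domain. The analytic difficulty is to pass from convergence of the jumps to convergence of the solutions. Girotti, Grava, McLaughlin and Najnudel \cite{GGMN} did this for independent random spectra, using Zhou's vanishing lemma, the $L^2$ bound for Cauchy projections, and a Neumann series on an event of high probability. Singular integral operators are also the tool in the recent treatment of spectra on segments \cite{YGW}. A second route \cite{BGO2} proves convergence of the $\tau$-function by means of Hankel operators and Fredholm determinants. In this letter that whole step is replaced by the inequality \eqref{key}, whose proof takes a few lines.

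We first fix the notation. Put $f^*(z)=\overline{f(\bar z)}$ and $\theta=i(z^2t+zx)$, and write $K^*$ for the mirror image of a set $K$ in $\R$. The $N$-soliton solution with eigenvalues $z_j$ in the upper half plane $\C^+$ and norming constants $c_j$ is defined by \cite{ZS,FT}
\begin{equation}\label{Y}
Y=\begin{pmatrix}q^*&p\\-p^*&q\end{pmatrix},\qquad
\res_{z=z_j}\begin{pmatrix}q^*\\-p^*\end{pmatrix}=c_j\e^{2\theta(z_j)}\begin{pmatrix}p(z_j)\\q(z_j)\end{pmatrix},\qquad
\psi_N=2i\lim_{z\to\infty}zp(z).
\end{equation}
Here $p,q$ are rational, with at most simple poles at the $\bar z_j$ and no others, and $Y(\infty)=\Id$.

Let $\D$ be an open set of area $\mathcal A$ whose closure lies in the interior of a closed disk $K\subset\C^+$. (Every bounded open set with closure in $\C^+$ has such a disk.) Let $\beta$ be a bounded Borel function, continuous in $\D$ and zero outside $K$. Set
\begin{equation}\label{data}
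c_j=\frac{\mathcal A}{\pi N}\beta(z_j),\qquad
C_N(z)=\sum_{j=0}^{N-1}\frac{c_j}{z-z_j},\qquad
C_\infty(z)=\iint_\D\frac{\beta(w)}{z-w}\frac{\dd^2w}{\pi},\qquad z\notin K.
\end{equation}
A point with $c_j=0$ carries no soliton. The points {\it fill $\D$ uniformly} if $N^{-1}\sum_j\delta_{z_j}$ converges weakly to the normalized area measure of $\D$. Below, $r$ is a bounded analytic function in $\D$, and $\|\cdot\|_L$ is the supremum over $x\ge-L$, $|t|\le L$, for an arbitrary $L>0$.

\head{Theorem.} {\it
{\rm(i)} If the $z_j$ fill $\D$ uniformly, then $\|\psi_N-\psi_\infty\|_L\to0$, where $\psi_\infty$ depends only on $C_\infty$.

{\rm(ii)} Let $\D=\{|P|<\rho\}$ for a polynomial $P$ of degree $n\ge1$, and let $\beta=\overline{P'}\,r$ in $\D$. If the zeros $\lambda_j$ of $P$ are simple, $\psi_\infty$ is the $n$-soliton solution with eigenvalues $\lambda_j$ and norming constants $\rho^2r(\lambda_j)/P'(\lambda_j)$. A zero of order $k$ at which $r\ne0$ gives a soliton of order $k$. In particular, for the disk $|z-\lambda_0|<\rho$ and $\beta=r$, the limit is the single soliton with eigenvalue $\lambda_0$ and norming constant $\rho^2r(\lambda_0)$.

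{\rm(iii)} Let $\D$ be an ellipse with foci $i\alpha_1,i\alpha_2$, $0<\alpha_1<\alpha_2$, and let $\beta=r$ in $\D$. Then $C_\infty$ is the Cauchy transform of a density on $\I=[i\alpha_1,i\alpha_2]$, and $\psi_\infty(x,0)$ decays exponentially as $x\to+\infty$. If $r$ has no zero on $\I$, there are $x_0,\eta\in\R$ and $\delta>0$ such that, with $\alpha=\alpha_1+\alpha_2$ and $m=4\alpha_1\alpha_2/\alpha^2$,
\begin{equation}\label{dn}
\psi_\infty(x,0)=\e^{-2i\eta}\,\alpha\dn\big(\alpha(x-x_0);m\big)+\Oh(\e^{-\delta|x|}),\qquad x\to-\infty.
\end{equation}

{\rm(iv)} Let $\D$ be the disk in {\rm(ii)}, $\beta=r$ in $\D$, and $z_j=\lambda_0+\rho w_j$, where the $w_j$ are either independent and uniform in the unit disk or Ginibre eigenvalues. Then $\E\|\psi_N-\psi_\infty\|_L^2=\Oh(N^{-1})$. In the Ginibre case this improves to $\Oh(N^{-2})$ if $\beta$ is analytic near the closure of $\D$.}
\medskip

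Parts (i) and (ii) are the shielding theorem of \cite{BGO}, where the reduction to $\I$ is also found. Random shielding is sketched there, and the two rates are observed numerically; the independent case is proved in \cite{GGMN}. Formula \eqref{dn} is announced in \cite{BGO} with error $\Oh(x^{-1})$ and obtained with exponential error in \cite{BGO2}. It needs some condition on $r$, as $r=0$ shows, and we impose the customary one (cf.\ \cite{YGW}). Its proof is a separate argument, included for completeness, on which nothing else depends.

The ingredients of \eqref{key} are classical. The bound \eqref{bound} is familiar in $SU(2)$ scattering theory \cite{FT,AMT}. The identity \eqref{diff} belongs to the family of generalized Wronskian relations and expansions in products of eigenfunctions \cite{CD,Kaup,GK}, and it is read off from the error matrix $Y\widetilde Y^{-1}$ that is also used in \cite{GGMN}. Our contribution is to observe that the bound controls every unknown in the identity, so that no equation remains to be solved.

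\head{Deterministic soliton gas.}
Fix $(x,t)$ and a counterclockwise circle $\gamma\subset\C^+$ surrounding $K$. By a {\it datum} we mean a function $C$ that is analytic off $K$ and vanishes at infinity. A {\it solution} for $C$ is a pair $(p,q)$, analytic off $K^*$ and equal to $(0,1)$ at infinity, such that
\begin{equation}\label{AB}
A=q^*-C\e^{2\theta}p\qquad\text{and}\qquad B=p^*+C\e^{2\theta}q\qquad\text{extend analytically to }\C^+.
\end{equation}
We then put $\psi[C]=2i\lim_{z\to\infty}zp(z)$. For $C=C_N$, condition \eqref{AB} restates the residue conditions in \eqref{Y}, so $\psi_N=\psi[C_N]$. A rational datum with a pole of order $k$ describes a soliton of order $k$.

\head{Lemma.} {\it Every solution satisfies
\begin{equation}\label{bound}
|p|^2+|q|^2\le1\quad\text{in }\C^+.
\end{equation}
For any solutions $(p,q)$ and $(\tilde p,\tilde q)$ with data $C$ and $\widetilde C$,
\begin{equation}\label{key}
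\big|\psi[C]-\psi[\widetilde C]\big|\le\frac1\pi\oint_\gamma\big|C-\widetilde C\big|\,\big|\e^{2\theta}\big|\,|\dd z|.
\end{equation}}

\noindent{\it Proof.}
The function $pp^*+qq^*=pB+qA$ extends analytically across $K$. Being invariant under $*$, it also extends across $K^*$. By Liouville's theorem it equals $1$. Hence the subharmonic function $|p|^2+|q|^2$ equals $1$ on $\R\cup\{\infty\}$, and the maximum principle gives \eqref{bound}.

The function $\Delta=p\tilde q^*-q^*\tilde p$ is analytic off $K\cup K^*$, and $2iz\Delta\to\psi[C]-\psi[\widetilde C]$ at infinity. By \eqref{AB}, in $\C^+\setminus K$,
\[
\Delta=(p\widetilde A-A\tilde p)-(C-\widetilde C)\e^{2\theta}p\tilde p,\qquad
\Delta^*=(B\tilde q-q\widetilde B)-(C-\widetilde C)\e^{2\theta}q\tilde q,
\]
and the first bracket in each formula is analytic in $\C^+$. Integrate $\Delta$ over a large circle and deform it to $\gamma$ and its mirror image. Cauchy's theorem gives
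\begin{equation}\label{diff}
\begin{split}
\pi\big(\psi[C]-\psi[\widetilde C]\big)&=\oint_\gamma\Delta\,\dd z-\overline{\oint_\gamma\Delta^*\,\dd z}\\
&=-\oint_\gamma(C-\widetilde C)\e^{2\theta}p\tilde p\,\dd z+\overline{\oint_\gamma(C-\widetilde C)\e^{2\theta}q\tilde q\,\dd z}.
\end{split}
\end{equation}
By \eqref{bound} and the Cauchy--Schwarz inequality, $|p\tilde p|+|q\tilde q|\le1$ on $\gamma$. This proves \eqref{key}.\hfill$\square$
\medskip

Taking $\widetilde C=C$ shows that $\psi[C]$ is well defined. The first step of the proof also recovers the classical fact that every rational datum has a solution. Indeed, allow $p,q$ at most the poles of $C^*$, counted with multiplicity. Then \eqref{AB} is a square real-linear system for their partial fraction coefficients. A solution of the homogeneous system has $p(\infty)=q(\infty)=0$, so $|p|^2+|q|^2=0$ on $\R$ and the solution is trivial.

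\smallskip\noindent{\it Proof of {\rm(i)}.}
For $z\notin K$, the function $\beta(w)/(z-w)$ is bounded and is continuous at every $w\in\D$. Therefore $C_N(z)\to C_\infty(z)$. The $C_N$ are locally uniformly bounded off $K$, so the convergence is locally uniform. Moreover $\e^{2\theta}$ is bounded for $z\in\gamma$, $x\ge-L$, $|t|\le L$. Thus \eqref{key} gives
\[
\|\psi_N-\psi_\infty\|_L\le{\rm const}\cdot\max_\gamma|C_N-C_\infty|\to0,\qquad \psi_\infty:=\psi[C_\infty],
\]
provided $C_\infty$ has a solution. In (ii) and (iv) this is automatic, because $C_\infty$ will be rational. In general, \eqref{Y} and \eqref{bound} bound the residues of the $N$-soliton pair $(p_N,q_N)$ by $\Oh(1/N)$. Hence $|p_N|+|q_N-1|\le{\rm const}/{\rm dist}(z,K^*)$, and by Montel's theorem a subsequence converges off $K^*$. Along it $A_N$ and $B_N$ converge uniformly on $\gamma$, and therefore inside $\gamma$. So the limit satisfies \eqref{AB} with $C=C_\infty$.\hfill$\square$
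\smallskip

This $\psi_\infty$ is the function defined by the limiting RHP of \cite{BGO}. To see this, replace the first column of $Y$ by $(A,-B)^T$ inside $\gamma$, and proceed symmetrically inside $\gamma^*$. The jump on $\gamma$ is then lower triangular with entry $-C_\infty\e^{2\theta}$. Moving the exponential under the integral sign, as in \cite{BGO}, changes this entry by an entire function, which does not affect \eqref{AB}.

\head{Shielding for quadrature domains.}
To prove (ii) it remains to compute $C_\infty$. The quadrature identities used here and for the ellipse are of a classical kind \cite{Davis}, and we derive them directly.

\head{One-soliton solution.}
For the disk $|z-\lambda_0|<\rho$ and $\beta=r$, the mean value property gives
\[
C_\infty(z)=\frac{c_0}{z-\lambda_0},\qquad c_0=\rho^2r(\lambda_0).
\]
This is the datum of one soliton, so shielding for the disk is proved. If $\lambda_0=a+ib$ and $c_0\neq0$, solving \eqref{Y} with $N=1$ gives
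\[
\psi_\infty=2b\sech\big[2b(x+2at-x_0)\big]\,\e^{-2i[ax+(a^2-b^2)t]-i\phi_0},\qquad
x_0=\frac1{2b}\log\frac{|c_0|}{2b},\quad\phi_0=\frac\pi2+\arg c_0.
\]

\head{The $n$-soliton solution.}
On $\D=\{|P|<\rho\}$ use the local coordinates $P(w)=s\e^{i\varphi}$, ignoring the finitely many critical levels $s$. We have $\dd^2w=s\,\dd s\,\dd\varphi/|P'|^2$, and $\dd\varphi=P'\dd w/(iP)$ along a level curve. So for $h$ bounded and analytic in $\D$,
\begin{equation}\label{lem}
\iint_\D\overline{P'}\,h\,\frac{\dd^2w}{\pi}
=\int_0^\rho2s\,\dd s\oint_{|P|=s}\frac{h}{P}\frac{\dd w}{2\pi i}
=\rho^2\sum_{P(\lambda)=0}\res_{w=\lambda}\frac hP .
\end{equation}
With $h(w)=r(w)/(z-w)$, this says that {\it $C_\infty$ is the sum of the principal parts of $\rho^2r/P$}. Part (ii) follows.\hfill$\square$

The domains of \cite{BGO} correspond to $P=(z-d_0)^n-d_1$ and $\beta=n(\bar z-\bar d_0)^{n-1}r$. For $d_1\ne0$ the norming constants are $\rho^2r(\lambda_j)/\prod_{k\ne j}(\lambda_j-\lambda_k)$, as found there.

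\head{Soliton solution of order $n$.}
Take $P=(z-\lambda_0)^n$ and replace $\rho$ by $\rho^n$. Then $\D$ is the disk of radius $\rho$, the density is $n(\bar z-\bar\lambda_0)^{n-1}r$, and $C_\infty$ is the principal part of $\rho^{2n}r(z)/(z-\lambda_0)^n$.

\head{Remark.}
The $n$-soliton density is printed in \cite{BGO} with $\bar z^{\,n-1}$. The residue computation there also requires the centred power $(\bar z-\bar d_0)^{n-1}$, since for the Schwarz function $S$ it is $(S-\bar d_0)^n$ that is rational. For $n=1$ the two densities agree.

\head{Elliptic domain.}
Let $\D$ have centre $i\alpha/2$ and semi-axes $\rho>\rho'$. Put $c=(\alpha_2-\alpha_1)/2$, so that $\rho^2-\rho'^2=c^2$, and $\kappa=2\rho\rho'/c^2$. Parametrize $\D$ by $w=i\alpha/2+i(\rho X_1+i\rho'X_2)$, with $(X_1,X_2)$ in the unit disk.

By rotation invariance, the integral of $(\xi_1X_1+\xi_2X_2)^k$ over the unit disk is a polynomial in $\xi_1^2+\xi_2^2$. This holds for real $\xi$, hence for complex $\xi$. The integral therefore has the same value at $\xi=(\rho,i\rho')$ and at $\xi=(c,0)$. Integrating out $X_2$, we obtain for every polynomial $h$
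\begin{equation}\label{ell}
\iint_\D h\,\frac{\dd^2w}{\pi}=\frac\kappa\pi\int_{\alpha_1}^{\alpha_2}h(is)\sqrt{(s-\alpha_1)(\alpha_2-s)}\,\dd s.
\end{equation}
Dilation about the centre and Runge's theorem extend \eqref{ell} to bounded analytic $h$. The choice $h(w)=r(w)/(z-w)$ exhibits $C_\infty$ as the Cauchy transform of a density on $\I$. Next, \eqref{key} with $\widetilde C=0$ gives $\psi_\infty(x,0)=\Oh(\e^{-2x\min_\gamma\im z})$ as $x\to+\infty$. This proves the first two assertions of (iii).

\head{The oscillatory tail.}
We now prove \eqref{dn}. The scheme is the comparison with a finite-gap model used in \cite{DZ,GGJM,BGO2}. We build the model from the stationary Lax equation \cite{BBEIM}, which avoids theta functions, and close the estimate by the maximum principle.

Let $t=0$ and $\Omega=\C\setminus(\I\cup\I^*)$. Let $R=\sqrt{(z-i\alpha_1)(z-i\alpha_2)}\sim z$, with cut $\I$, and put $y=RR^*$, $\omega=R/R^*$ and $\sigma_3={\rm diag}(1,-1)$. Choose a convex neighbourhood $U\subset\D$ of $\I$ in which $r\ne0$. For $f=f_0+Rf_1$ with $f_0,f_1$ analytic in $U$, write $f^\sharp=f_0-Rf_1$. This operation exchanges the boundary values on $\I$ and respects products and exponentials. Call a matrix {\it symmetric} if it has the form of $Y$ in \eqref{Y}. Products and inverses of symmetric matrices are symmetric.

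For $r=1$, \eqref{ell} gives the semicircle transform $C_\infty=\kappa(R-z+i\alpha/2)$. For general $r$ it follows that $C_\infty$ continues to $\C\setminus\I$ and that $C_\infty-\kappa rR$ is analytic in $U$. By \eqref{AB}, $Y$ continues to $\Omega$, and its columns satisfy $Y_1=H+\frac12WY_2$. Here $H$ and $Y_2$ are analytic in $U$, and $W=2\kappa rR\,\e^{2ixz}$. Equivalently,
\begin{equation}\label{YT}
Y(\Id-W^{-1}\sigma_+)=(H,Y_2)\,T,\qquad
\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
T=\begin{pmatrix}1&-1/W\\W/2&1/2\end{pmatrix},\quad\det T=1.
\end{equation}

\noindent{\it Step 1: Bloch waves.}
The function $u(x)=\alpha\dn(\alpha x;m)$ has a period $\tau>0$ and solves $u''=4uv$, where $v=(\alpha_1^2+\alpha_2^2-u^2)/2$. This equation gives $Q'=[\mathcal L,Q]$ for
\[
\mathcal L=\begin{pmatrix}-iz&u\\-u&iz\end{pmatrix},\qquad
Q=\begin{pmatrix}z^2+v&iuz-u'/2\\-iuz-u'/2&-z^2-v\end{pmatrix}.
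\]
Let $\Phi(x)$ solve $\Phi'=\mathcal L\Phi$ with the initial value below, which we display next to the value of $Q$ at $x=0$:
\[
\Phi(0)=\frac12\begin{pmatrix}1+\omega&1-\omega^{-1}\\\omega-1&1+\omega^{-1}\end{pmatrix},\qquad
Q(0)=\frac y2\begin{pmatrix}\omega+\omega^{-1}&\omega^{-1}-\omega\\\omega-\omega^{-1}&-\omega-\omega^{-1}\end{pmatrix}.
\]
Let $\phi=(\phi_1,\phi_2)^T$ be the first column of $\Phi$. The matrix $\Phi$ is symmetric and analytic in $\Omega$, and
\begin{equation}\label{Phi}
\det\Phi=1,\qquad Q\phi=y\phi,\qquad\Phi=(\phi,-\phi^\sharp/\omega)\ \text{ in }U\setminus\I.
\end{equation}
All these properties are checked directly at $x=0$ and are preserved by the differential equation, whose fundamental matrix is entire in $z$. For large $z$, the second row of $Q\phi=y\phi$ gives $\phi_2=\big(u/(2iz)+\Oh(z^{-2})\big)\phi_1$. Hence $\phi_1'=(-iz+\Oh(z^{-1}))\phi_1$, and for fixed $x$, as $z\to\infty$,
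\begin{equation}\label{norm}
\Phi\,\e^{ixz\sigma_3}\to\Id,\qquad 2iz\big(\Phi\,\e^{ixz\sigma_3}\big)_{12}\to u(x).
\end{equation}

In $\Omega$ the eigenvalue $y$ of the periodic matrix $Q$ is simple. So $\phi(x+\tau)=\mu\phi(x)$, where $\mu=\phi_1(\tau)-\phi_2(\tau)$ is analytic in $\Omega$. The second column has multiplier $\mu^*$, which equals $\mu^\sharp$ near $\I$, and $\det\Phi=1$ gives $\mu\mu^*=\mu\mu^\sharp=1$. Also $\overline{\mu(-\bar z)}=\mu(z)$, because $\mathcal L$ and $\omega$ have this symmetry. Thus $|\mu|=1$ on $\R$ and on both sides of $\I$. At infinity $\log|\mu|=\tau\im z+o(1)$ by \eqref{norm}. The maximum principle now gives $|\mu|>1$ in $\C^+\setminus\I$. Consequently $\phi(x)$ decays exponentially as $x\to-\infty$, uniformly on compact subsets of $\C^+\setminus\I$.

\smallskip\noindent{\it Step 2: matching the density.}
Let $\ell=\log(2\kappa rR^*)$ in $U$. The Cauchy integral of $\ell/(2y)$ over a tight loop around $\I$ gives a function $F$, analytic off $\I$ and zero at infinity, such that $F-\ell/(2y)$ is analytic in $U$. The function $g=y(F-F^*)$ is analytic in $\Omega$ and satisfies $g+g^\sharp=\ell$ and $g^*=-g$. Since $g=\Oh(z)$ at infinity, $g=-ix_0z+i\eta+\Oh(z^{-1})$ with $x_0$ and $\eta$ real. Put
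\[
M=\e^{-i\eta\sigma_3}\,\Phi(x-x_0)\,\e^{(g+ixz)\sigma_3}.
\]
This matrix is symmetric and $\det M=1$. By \eqref{norm}, $M\to\Id$ and $2izM_{12}\to\e^{-2i\eta}u(x-x_0)$ at infinity. By \eqref{Phi} and $\omega\,\e^{\ell+2ixz}=W$, its columns satisfy $M_2=-M_1^\sharp/W$. Writing $M_1=H_1+\frac12WH_2$ with $H_1,H_2$ analytic in $U$, we get $M=(H_1,H_2)\,T$.

\smallskip\noindent{\it Step 3: comparison.}
Let $Z=YM^{-1}$ and $V=W^{-1}M\sigma_+M^{-1}$. By \eqref{YT}, the matrix
\[
G=Z(\Id-V)=(H,Y_2)(H_1,H_2)^{-1}
\]
is analytic in $U$, and $Z=G+GV$ because $V^2=0$. Up to sign, each entry of $V$ is a product of two entries of $M_1$ divided by $W$, so the factors $\e^{2ixz}$ cancel. Fix loops $\Gamma_1,\Gamma_2\subset U$ around $\I$, with $\Gamma_1$ strictly inside $\Gamma_2$. By Step 1, on both loops $\|V\|\le\varepsilon=\Oh(\e^{-\delta|x|})$ as $x\to-\infty$.

Outside $\Gamma_1$ and $\Gamma_1^*$, Cauchy's formula and the analyticity of $G$ give
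\begin{equation}\label{Z}
Z(z)=\Id+\oint_{\Gamma_1}\frac{G(w)V(w)}{z-w}\frac{\dd w}{2\pi i}+\oint_{\Gamma_1^*}\frac{Z(w)}{z-w}\frac{\dd w}{2\pi i}.
\end{equation}
Since $Z$ is symmetric, the second integral at $z$ has the same norm as the first at $\bar z$. Let $\Lambda=\max_{\Gamma_2}\|G\|$. By the maximum principle $\|G\|\le\Lambda$ on $\Gamma_1$, so evaluating \eqref{Z} on $\Gamma_2$ yields $\Lambda\le(1+\varepsilon)(1+\Oh(\varepsilon)\Lambda)$. Hence $\Lambda\le2$ for small $\varepsilon$. By \eqref{Z} again, the coefficient of $z^{-1}$ in $Z$ is $\Oh(\varepsilon)$. Its $12$ entry is $\big(\psi_\infty(x,0)-\e^{-2i\eta}u(x-x_0)\big)/(2i)$, which proves \eqref{dn}.\hfill$\square$
\smallskip

The constant phase in \eqref{dn}, displayed as $i$ in \cite{BGO}, depends on $r$: multiplying $r$ by $\e^{i\varphi}$ multiplies $\psi_\infty$ by $\e^{-i\varphi}$.

\head{Random soliton gas with Ginibre and uniform statistics.}
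Inequality \eqref{key} holds for every configuration, so we may take expectations in it. For $z\in\gamma$ put
\[
f(w)=\frac{\rho^2\beta(\lambda_0+\rho w)}{z-\lambda_0-\rho w},\qquad X_f=\sum_{j=0}^{N-1}f(w_j).
\]
The function $f$ is bounded uniformly in $z$ and analytic in $|w|<1$. We have $C_N(z)=X_f/N$ and $C_\infty(z)=f(0)$. By \eqref{key} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ms}
\E\|\psi_N-\psi_\infty\|_L^2\le\frac{\rm const}{N^2}\,\sup_{z\in\gamma}\Big(\Var X_f+|\E X_f-Nf(0)|^2\Big).
\end{equation}
For independent uniform points, $\E X_f=Nf(0)$ by the mean value property, and $\Var X_f\le N\|f\|_\infty^2$. This settles the uniform case.

In the Ginibre case the $w_j$ are the eigenvalues of an $N\times N$ matrix with independent centred complex Gaussian entries of variance $1/N$. With this normalization they fill the unit disk. By Ginibre's theorem \cite{Ginibre}, they form the determinantal process whose kernel is the rank $N$ orthogonal projection
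\[
\Pi(w,w')=\frac N\pi\,\e^{-N(|w|^2+|w'|^2)/2}\sum_{k=0}^{N-1}\frac{(Nw\overline{w'})^k}{k!}.
\]
The first two correlation functions and the identity $\int|\Pi(w,w')|^2\dd^2w'=\Pi(w,w)$ give the standard formulas (see e.g.\ \cite{RV})
\begin{equation}\label{var}
\E X_f=\int f(w)\,\Pi(w,w)\,\dd^2w,\qquad
\Var X_f=\frac12\iint|f(w)-f(w')|^2\,|\Pi(w,w')|^2\,\dd^2w\,\dd^2w'.
\end{equation}

Let $\nu(s)$ be the expected number of points in $|w|\ge s$. Integrating $\Pi(w,w)$ term by term gives $\nu(s)=\sum_{k<N}\mathbb P(\zeta\le k)=\E(N-\zeta)_+$, where $\zeta$ is a Poisson variable of mean $Ns^2$. Hence $\nu(1)\le\sqrt N$. For $s>1$, Chernoff's bound gives $\nu(s)\le N(s^2\e^{1-s^2})^N$, which is exponentially small. The intensity $\Pi(w,w)$ is radial, so if $f$ is analytic in $|w|<s$, the mean value property gives
\[
|\E X_f-Nf(0)|\le2\|f\|_\infty\,\nu(s).
\]
Taking $s=1$, and using $\Var X_f\le2N\|f\|_\infty^2$ from \eqref{var}, we obtain $\Oh(N^{-1})$ in \eqref{ms}.

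Suppose now that $\beta$ is analytic near the closure of $\D$. Then for some $s>1$ the function $f$ is analytic in $|w|\le s$, with a Lipschitz constant $l$ there that is uniform in $z$. Split the double integral in \eqref{var} according to whether both points lie in this disk. This gives
\[
\Var X_f\le l^2\Var\Big(\sum_jw_j\Big)+4\|f\|_\infty^2\,\nu(s).
\]
The sum $\sum_jw_j$ is the trace of the matrix and has variance $1$. So \eqref{ms} is $\Oh(N^{-2})$, and (iv) is proved.\hfill$\square$
\smallskip

In particular $\mathbb P(\|\psi_N-\psi_\infty\|_L>\epsilon)=\Oh(N^{-1})$ for every $\epsilon>0$. This does not depend on our convention that $\beta=0$ outside $K$, because the probability that some $z_j$ leaves $K$ is exponentially small. One may equally keep all the points that fall in $\C^+$, as in \cite{BGO}.

\head{Conclusions.}
A multisoliton solution of \eqref{FNLS} is a Lipschitz function of the Cauchy transform of its spectral data, with a constant independent of the number of solitons and of the size of the norming constants. Soliton shielding, deterministic or random, is thereby reduced to the mean value property of analytic functions. Since $|\e^{2\theta}|$ grows only exponentially in $-x$, the convergence in (iv) persists for $x\ge-k\log N$ when $k>0$ is small. The double scaling problem posed in \cite{BGO}, which concerns the region where the remaining solitons become visible, is not addressed by this estimate.

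\end{document}
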